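\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Zeta functions of the sphere at real exponents]
{Extremality of the round sphere for spectral zeta functions at real exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the round metric on $\Sph^n$ maximizes the zeta function of the conformal Laplacian, among conformal metrics of the same volume, at every real exponent $s>n/2$. This removes the restriction to integer exponents in Morpurgo's theorem. We obtain the same result for the conformally covariant operators of fractional order less than two and, for the conformal Laplacian, extend the comparison to all $s>n/2-1$.
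\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we solve an extremal problem in conformal spectral geometry. The question is whether the round sphere maximizes the zeta function of the conformal Laplacian on the whole half-line where the defining series converges.

Several sharp inequalities on the sphere say that the round metric is extremal for a spectral invariant. This is the case for the first eigenvalue \cite{Hersch,Lieb83,Beckner} and for the regularized determinant in dimensions two and four \cite{Onofri,BCY}. Both invariants are encoded in the spectral zeta function. C.~Morpurgo \cite{Mo96,Mo99,Mo02} studied the extremal problem for the zeta function itself and solved it at integer exponents.

To state his result we fix some notation. Let $n\ge2$, let $g_0$ be the round metric on the unit sphere $\Sph^n\subset\R^{n+1}$, and let $|\Sph^n|$ be its volume. For $0<d<n$, let $P$ be the operator acting on the spherical harmonics of degree $l$ as multiplication by
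\[
\lambda_l=\frac{\Gamma\big(l+\frac{n+d}{2}\big)}{\Gamma\big(l+\frac{n-d}{2}\big)},\qquad l=0,1,2,\dots.
\]
The conformally covariant operator of order $d$ associated with a smooth metric $g=e^{2\varphi}g_0$ is
\begin{align}\label{Pg}
P_g=e^{-\frac{n+d}{2}\varphi}\,P\,e^{\frac{n-d}{2}\varphi}.
\end{align}
For $d=2$ this is the conformal Laplacian $-\Delta_g+\frac{n-2}{4(n-1)}R_g$, where $R_g$ is the scalar curvature. The zeta function
\[
\zeta_g(s)=\Tr\big(P_g^{-s}\big)
\]
is finite for $s>n/d$. We call $g$ a \emph{M\"obius metric} if it is the pullback of $g_0$ by a conformal transformation of $\Sph^n$.

The following theorem is due to Morpurgo \cite{Mo99,Mo02}.

\begin{thm}\label{thm:morpurgo}
Let $0<d<n$, let $s>n/d$ be an integer, and let $g$ be a metric of volume $|\Sph^n|$ conformal to $g_0$. Then
\begin{align}\label{main}
\zeta_g(s)\le\zeta_{g_0}(s),
\end{align}
with equality if and only if $g$ is a M\"obius metric.
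\end{thm}

For an integer $s$, the trace of $P_g^{-s}$ is an $s$-fold integral of a positive kernel, and rearrangement inequalities apply to it. For other exponents this representation is not available, and Theorem~\ref{thm:morpurgo} leaves open whether \eqref{main} holds between the integers. Interpolation does not settle the question, because $\zeta_{g_0}$ is strictly log-convex.

In Theorem~\ref{thm:zeta} we prove \eqref{main}, with the cases of equality, for every real $s>n/d$ whenever $d\le2$. This answers the question for the conformal Laplacian in every dimension $n\ge3$. For that operator we also determine the sign of the analytic continuation of $\zeta_{g_0}-\zeta_g$ at every $s>n/2-1$ (see Theorem~\ref{thm:cont}). As a consequence, we find the best constants in a Cwikel-type inequality and in a Sobolev inequality for orthonormal systems (see Corollary~\ref{cor:euclid}). Our method does not cover the orders $2<d<n$.

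All these results come from one positivity property. Let $Z_g(r)=\Tr(e^{-rP_g})$. We show in Theorem~\ref{thm:positivity} that the function
\begin{align}\label{etag}
\eta_g(a)=\int_a^\infty\Big(1-\frac ar\Big)\big(Z_{g_0}(r)-Z_g(r)\big)\,dr,\qquad a>0,
\end{align}
is nonnegative. The difference of the zeta functions is, up to an explicit factor, the Mellin transform of $\eta_g$.

Our approach is to replace the multiple integral for $\Tr(P_g^{-s})$ by the path integral that Lieb \cite{Lieb80} used to count bound states. In that integral the exponent $s$ enters only through the convex function $r\mapsto r^s$, so its integrality plays no role. We apply rearrangement to the path integral, an idea that goes back to Luttinger \cite{Luttinger}. We then pass to the round metric by the method of competing symmetries of Carlen and Loss \cite{CL}.

Section~\ref{sec:prelim} contains the preliminaries on Birman--Schwinger operators and loop measures. Section~\ref{sec:rearr} treats the effect of rearrangement on integrated heat traces. We prove the positivity of $\eta_g$ in Section~\ref{sec:positivity} and derive the results on zeta functions in Section~\ref{sec:zeta}.

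\section{Birman--Schwinger operators and loop measures}\label{sec:prelim}

In this section we transfer the problem to $\R^n$ and represent the heat trace by an integral over loops.

From now on we assume that
\[
n\ge2,\qquad 0<d\le2,\qquad q:=\frac nd>1.
\]
We denote by $L^q_+$ the set of nonnegative Borel functions in $L^q$ and by $\Scal^p$ the Schatten--von Neumann ideal. For a compact operator $T\ge0$, let $\mu_1(T)\ge\mu_2(T)\ge\cdots$ be its singular values. For $r,a>0$ we put
\begin{align}\label{ZPhi}
Z(T;r)=\sum_{j:\,\mu_j(T)>0}e^{-r/\mu_j(T)},\qquad
\Phi(T;a)=\int_0^\infty(r-a)_+\,Z(T;r)\,\frac{dr}{r}.
\end{align}

Let $H=(-\Delta)^{d/2}$ in $L^2(\R^n)$, and let $p_t(x-y)$ be the kernel of $e^{-tH}$. The function $p_t$ is a Gaussian if $d=2$ and, by subordination, a mixture of centered Gaussians if $d<2$. Hence it is positive, continuous, radial, and decreasing in $|x|$. It is for these properties that we need $d\le2$. We also have $p_t(x)=t^{-q}p_1(t^{-1/d}x)$ and
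\begin{align}\label{green}
G(x):=\int_0^\infty p_t(x)\,dt=c_{n,d}\,|x|^{d-n},\qquad
c_{n,d}=\frac{\Gamma(\frac{n-d}{2})}{2^d\pi^{n/2}\Gamma(\frac d2)}.
\end{align}

For $V\in L^q_+(\R^n)$, the operator $B_V=V^{1/2}H^{-1/2}$ is bounded by the Sobolev and H\"older inequalities. The Birman--Schwinger operator
\[
T_V=B_VB_V^*
\]
has the kernel $V(x)^{1/2}G(x-y)V(y)^{1/2}$. The next estimate is Cwikel's theorem \cite{Cwikel} applied to the functions $V^{1/2}\in L^{2q}$ and $|\xi|^{-d/2}\in L^{2q,\infty}$.

\begin{thm}\label{thm:cwikel}
There exists $C>0$, depending only on $n$ and $d$, such that for every $V\in L^q_+(\R^n)$ the operator $T_V$ is compact and
\[
\mu_j(T_V)\le C\,\|V\|_q\,j^{-1/q},\qquad j\in\N.
\]
\end{thm}

\begin{lma}\label{lem:cont}
For every $a>0$, the map $V\mapsto\Phi(T_V;a)$ is finite and continuous on $L^q_+(\R^n)$.
\end{lma}

\begin{proof}
The operator $B_V^*B_V=H^{-1/2}VH^{-1/2}$ has the same singular values as $T_V$, and it depends on $V$ linearly and monotonically. By the min-max principle and Theorem~\ref{thm:cwikel},
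\[
|\mu_j(T_V)-\mu_j(T_{V'})|\le\mu_1(T_{|V-V'|})\le C\,\|V-V'\|_q.
\]
We have $\Phi(T_V;a)=\sum_j\phi_a(\mu_j(T_V))$, where $\phi_a(0)=0$ and
\[
\phi_a(\mu)=\int_a^\infty\Big(1-\frac ar\Big)e^{-r/\mu}\,dr\le\mu\,e^{-a/\mu},\qquad\mu>0.
\]
The function $\phi_a$ is continuous and increasing. On the set $\|V\|_q\le M$ the series is therefore dominated by the convergent series $\sum_j\phi_a(CMj^{-1/q})$, and the assertion follows.
\end{proof}

The operator $P^{-1}$ has the kernel $c_{n,d}|\xi-\xi'|^{d-n}$, where $|\xi-\xi'|$ is the distance in $\R^{n+1}$ (see, e.g., \cite{Beckner,Mo02}). For $W\in L^q_+(\Sph^n)$ we define
\[
K_W=W^{1/2}P^{-1}W^{1/2}.
\]
If $g=e^{2\varphi}g_0$ and $W=e^{d\varphi}$, then \eqref{Pg} gives $e^{n\varphi/2}P_g^{-1}e^{-n\varphi/2}=K_W$. Thus
\begin{align}\label{dictionary}
\zeta_g(s)=\Tr(K_W^s),\qquad Z_g(r)=Z(K_W;r),\qquad \operatorname{vol}(g)=\int_{\Sph^n}W^q.
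\end{align}

Let $\Pi:\R^n\to\Sph^n$ be the inverse stereographic projection and let $J(x)=2/(1+|x|^2)$. We put
\[
\widetilde W=J^d\cdot(W\circ\Pi).
\]

\begin{lma}\label{lem:stereo}
The map $W\mapsto\widetilde W$ is an isometric bijection from $L^q_+(\Sph^n)$ onto $L^q_+(\R^n)$, and $K_W$ is unitarily equivalent to $T_{\widetilde W}$.
\end{lma}

\begin{proof}
The Jacobian of $\Pi$ is $J^n=J^{dq}$. This proves the first assertion and shows that $u\mapsto J^{n/2}\cdot(u\circ\Pi)$ is a unitary map from $L^2(\Sph^n)$ onto $L^2(\R^n)$. Since $|\Pi(x)-\Pi(y)|^2=J(x)J(y)|x-y|^2$, this map carries the kernel of $K_W$ to the kernel of $T_{\widetilde W}$.
\end{proof}

Let $b$ be the bridge from $0$ to $0$, on the time interval $[0,1]$, of the L\'evy process with transition densities $p_t$. It has a version whose paths are right continuous with left limits (see, e.g., \cite{CU}). For $d=2$ it is a multiple of the Brownian bridge. Let $\mathbb P$ denote the law of $b$.

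\begin{dfn}\label{def:loop}
For $t>0$, the loop measure $\Lambda_t$ is the image of $p_t(0)\,dx\,d\mathbb P(b)$ under the map that sends $(x,b)$ to the path
\[
\omega(\tau)=x+t^{1/d}\,b(\tau/t),\qquad 0\le\tau\le t.
\]
For $V\in L^q_+(\R^n)$ and a path $\omega$ of duration $t$, we put
\[
A_V(\omega)=\int_0^tV(\omega(\tau))\,d\tau.
\]
\end{dfn}

Under $\Lambda_t$, for $0\le\tau_1<\dots<\tau_k<t$, the vector $(\omega(\tau_1),\dots,\omega(\tau_k))$ has the density
\begin{align}\label{fdd}
p_{\tau_2-\tau_1}(x_1-x_2)\cdots p_{\tau_k-\tau_{k-1}}(x_{k-1}-x_k)\,p_{t-\tau_k+\tau_1}(x_k-x_1).
\end{align}
For $k=1$ this is the constant $p_t(0)$.

The following trace formula is due to Lieb \cite{Lieb80} for $d=2$. For the fractional case see Daubechies \cite{Daubechies}. We include a proof by the method of moments.

\begin{ppsn}\label{prop:lieb}
Let $V\in L^q_+(\R^n)$, and let $f:[0,\infty)\to[0,\infty)$ be a Borel function with $f(0)=0$. Then
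\begin{align}\label{liebformula}
\int_0^\infty f(r)\,Z(T_V;r)\,\frac{dr}{r}=\int_0^\infty\frac{dt}{t}\int f(A_V)\,d\Lambda_t.
\end{align}
\end{ppsn}

\begin{proof}
Fix an integer $k_0\ge2q+2$ and let $k\ge k_0$. By Theorem~\ref{thm:cwikel}, $T_V^k$ is a product of two powers of $T_V$ that belong to $\Scal^2$. Hence, with the convention $x_{k+1}=x_1$,
\begin{align}\label{cyclic}
\Tr(T_V^k)=\int_{(\R^n)^k}\prod_{i=1}^kV(x_i)\,G(x_i-x_{i+1})\,dx=\int_{(0,\infty)^k}Q(u)\,du,
\end{align}
where we used \eqref{green} and put
\[
Q(u)=\int_{(\R^n)^k}\prod_{i=1}^kV(x_i)\,p_{u_i}(x_i-x_{i+1})\,dx.
\]

Write $A_V^k$ as $k!$ times an integral over $0<\tau_1<\dots<\tau_k<t$ and apply \eqref{fdd}. Introduce the variables $u_i=\tau_{i+1}-\tau_i$ for $i<k$ and $u_k=t-\tau_k+\tau_1$. The map $(\tau_1,\dots,\tau_k,t)\mapsto(\tau_1,u)$ preserves the Lebesgue measure, $t=u_1+\dots+u_k$, and $\tau_1$ ranges over $(0,u_k)$. Therefore,
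\[
\int_0^\infty\frac{dt}{t}\int A_V^k\,d\Lambda_t
=k!\int_{(0,\infty)^k}\frac{u_k}{u_1+\dots+u_k}\,Q(u)\,du.
\]
Since $Q$ is invariant under cyclic permutations of its arguments, the fraction may be replaced by $1/k$. By \eqref{cyclic} and \eqref{ZPhi},
\begin{align}\label{moments}
\int_0^\infty\frac{dt}{t}\int A_V^k\,d\Lambda_t=(k-1)!\,\Tr(T_V^k)=\int_0^\infty r^k\,Z(T_V;r)\,\frac{dr}{r}.
\end{align}
In particular, $A_V$ is finite almost everywhere.

Let $\nu$ be the restriction to $(0,\infty)$ of the image of $t^{-1}dt\,d\Lambda_t$ under $A_V$. By \eqref{moments}, the finite measures $r^{k_0}\,d\nu(r)$ and $r^{k_0-1}Z(T_V;r)\,dr$ have the same moments. Their moment of order $m$ is at most
\[
(m+k_0-1)!\,\|T_V\|^m\,\Tr(T_V^{k_0}).
\]
Thus both measures integrate $e^{\varepsilon r}$ for some $\varepsilon>0$, and so they are determined by their moments. It follows that $d\nu(r)=Z(T_V;r)\,dr/r$, which is \eqref{liebformula}.
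\end{proof}

\section{Rearrangement of integrated heat traces}\label{sec:rearr}

In this section we prove that $\Phi(T_V;a)$ does not decrease when $V$ is replaced by its symmetric decreasing rearrangement $V^*$.

Let $E\subset\R^n$ be a half-space and let $\sigma$ be the reflection in its boundary. The polarization of $V$ with respect to $E$ is
\[
V^E(x)=\begin{cases}\max\{V(x),V(\sigma x)\}&\text{if }x\in E,\\ \min\{V(x),V(\sigma x)\}&\text{if }x\notin E.\end{cases}
\]
If $V\in C_c(\R^n)$, then $V^E\in C_c(\R^n)$. We will use the following approximation theorem \cite{BS,VS}.

\begin{thm}\label{thm:approx}
For every $V\in L^q_+(\R^n)$ there exist half-spaces $E_1,E_2,\dots$ such that the functions $V_0=V$, $V_k=(V_{k-1})^{E_k}$ converge to $V^*$ in $L^q(\R^n)$.
\end{thm}

The next lemma belongs to the family of two-point rearrangement inequalities for multiple integrals developed in \cite{BuSch,Mo02,Draghici,BH}. We give a direct proof based on the cluster expansion of Fortuin and Kasteleyn \cite{FK}.

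\begin{lma}\label{lem:polar}
Let $m\ge2$, let $h>0$, and let $f:\R\to[0,\infty)$ be convex. For a Borel function $V:\R^n\to[0,\infty)$, put
\[
I(V)=\int_{(\R^n)^m}f\Big(h\sum_{i=1}^mV(x_i)\Big)\prod_{i=1}^mp_h(x_i-x_{i+1})\,dx,
\]
where the indices are taken modulo $m$. Then $I(V)\le I(V^E)$ for every half-space $E$.
\end{lma}

\begin{proof}
For $y\in E$, write $y^{(1)}=y$ and $y^{(-1)}=\sigma y$, and put
\[
u(y)=\tfrac12\big(V(y)+V(\sigma y)\big),\qquad v(y)=\tfrac12\big(V(y)-V(\sigma y)\big).
\]
For $\epsilon=\pm1$ we have
\[
V(y^{(\epsilon)})=u(y)+\epsilon\,v(y),\qquad V^E(y^{(\epsilon)})=u(y)+\epsilon\,|v(y)|.
\]
Hence $I(V)$ is the integral over $(y_1,\dots,y_m)\in E^m$ of
\begin{align}\label{spin}
\sum_{\epsilon\in\{-1,1\}^m}f\Big(U+h\sum_{i=1}^m\epsilon_iv(y_i)\Big)\prod_{i=1}^mp_h\big(y_i^{(\epsilon_i)}-y_{i+1}^{(\epsilon_{i+1})}\big),
\end{align}
where $U=h\sum_iu(y_i)$. The same formula with $|v|$ in place of $v$ gives $I(V^E)$. It suffices to compare the two sums for fixed $y_1,\dots,y_m$.

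Put $\alpha_i=p_h(y_i-\sigma y_{i+1})$ and $\beta_i=p_h(y_i-y_{i+1})-\alpha_i$. Since $|y_i-y_{i+1}|\le|y_i-\sigma y_{i+1}|$, we have $\alpha_i,\beta_i\ge0$. Since $\sigma$ is an isometry,
\[
p_h\big(y_i^{(\epsilon_i)}-y_{i+1}^{(\epsilon_{i+1})}\big)=\alpha_i+\beta_i\,\mathbf 1_{\{\epsilon_i=\epsilon_{i+1}\}}.
\]
For $L\subset\{1,\dots,m\}$, let $\mathcal C(L)$ be the set of connected components of the graph on $\{1,\dots,m\}$ with the edges $\{i,i+1\}$, $i\in L$. Expanding the product turns \eqref{spin} into
\begin{align}\label{cluster}
\sum_{L}\ \prod_{i\in L}\beta_i\prod_{i\notin L}\alpha_i
\sum_{\delta\in\{-1,1\}^{\mathcal C(L)}}f\Big(U+\sum_{C\in\mathcal C(L)}\delta_C\,w_C\Big),
\end{align}
where $w_C=h\sum_{i\in C}v(y_i)$. The sum over $\delta$ is an even convex function of each $w_C$, so it is nondecreasing in each $|w_C|$. Since $|w_C|\le h\sum_{i\in C}|v(y_i)|$, no term of the sum over $L$ in \eqref{cluster} decreases when $v$ is replaced by $|v|$.
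\end{proof}

\begin{thm}\label{thm:rearr}
For every $V\in L^q_+(\R^n)$ and every $a>0$,
\begin{align}\label{rearr}
\Phi(T_V;a)\le\Phi(T_{V^*};a).
\end{align}
\end{thm}

\begin{proof}
Let $f(r)=(r-a)_+$.

Step 1: polarization of a function $0\le V\in C_c(\R^n)$.

Fix $t>0$ and consider the Riemann sums
\[
A_{V,m}(\omega)=\frac tm\sum_{i=0}^{m-1}V\big(\omega(it/m)\big).
\]
The function $V\circ\omega$ is bounded and has one-sided limits at every point, so it is Riemann integrable. Thus $A_{V,m}\to A_V$ pointwise. By \eqref{fdd} with $k=1$,
\[
\int A_{V,m}\,d\Lambda_t=t\,p_t(0)\int_{\R^n}V\,dx=\int A_V\,d\Lambda_t<\infty.
\]
Scheff\'e's lemma gives $A_{V,m}\to A_V$ in $L^1(\Lambda_t)$. Since $f$ is Lipschitz and $f(0)=0$,
\begin{align}\label{limit}
\int f(A_V)\,d\Lambda_t=\lim_{m\to\infty}\int f(A_{V,m})\,d\Lambda_t.
\end{align}
By \eqref{fdd}, the integral on the right-hand side of \eqref{limit} is the quantity $I(V)$ of Lemma~\ref{lem:polar} with $h=t/m$. Applying that lemma and using \eqref{limit} for both $V$ and $V^E$, we obtain
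\[
\int f(A_V)\,d\Lambda_t\le\int f(A_{V^E})\,d\Lambda_t.
\]
We integrate this inequality with respect to $dt/t$. By Proposition~\ref{prop:lieb},
\begin{align}\label{polarPhi}
\Phi(T_V;a)\le\Phi(T_{V^E};a).
\end{align}

Step 2: passage to the rearrangement.

For $0\le V\in C_c(\R^n)$, we iterate \eqref{polarPhi} along the half-spaces provided by Theorem~\ref{thm:approx}. By Lemma~\ref{lem:cont}, the limit gives \eqref{rearr}. A general $V\in L^q_+(\R^n)$ is the limit in $L^q$ of nonnegative functions $V_k\in C_c(\R^n)$, and $\|V_k^*-V^*\|_q\le\|V_k-V\|_q$ by \cite[Theorem 3.5]{LL}. A second application of Lemma~\ref{lem:cont} proves \eqref{rearr} for $V$.
\end{proof}

\section{Positivity of the comparison function}\label{sec:positivity}

In this section we prove that the function \eqref{etag} is nonnegative, without any smoothness assumption on the conformal factor.

We call $W\in L^q_+(\Sph^n)$ \emph{normalized} if $\int_{\Sph^n}W^q=|\Sph^n|$. For such $W$ we define
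\begin{align}\label{etaW}
\eta_W(a)=\Phi(K_1;a)-\Phi(K_W;a),\qquad a>0,
\end{align}
where $K_1=P^{-1}$. The function $\eta_W$ is finite by Lemmas~\ref{lem:cont} and~\ref{lem:stereo}. By \eqref{dictionary}, it equals $\eta_g$ when $g=e^{2\varphi}g_0$ and $W=e^{d\varphi}$. The M\"obius metrics correspond to the normalized weights
\begin{align}\label{mobius}
W(\xi)=\bigg(\frac{\sqrt{1-|z|^2}}{1-z\cdot\xi}\bigg)^{d},\qquad z\in\R^{n+1},\quad|z|<1.
\end{align}

We need two known results. The first is the convergence of competing symmetries \cite{CL} (see also \cite[Theorem 4.6]{LL}). Recall that $n/q=d$.

\begin{thm}\label{thm:CL}
There exists a rotation $O$ of $\Sph^n$ with the following property. Define the map $D$ on $L^q_+(\R^n)$ by $D\widetilde W=\widetilde{W\circ O}$. Then, for every $V_0\in L^q_+(\R^n)$, the sequence $V_{k+1}=(DV_k)^*$ converges in $L^q(\R^n)$ to $|\Sph^n|^{-1/q}\,\|V_0\|_q\,J^{d}$.
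\end{thm}

The second is the sharp Sobolev inequality of Lieb \cite{Lieb83}, in the spherical form given in \cite{Beckner}.

\begin{thm}\label{thm:sobolev}
For every $u$ in the form domain of $P$,
\[
\lambda_0\,|\Sph^n|^{d/n}\,\|u\|_{2n/(n-d)}^2\le\|P^{1/2}u\|_2^2.
\]
Equality holds if and only if $u(\xi)$ is a multiple of $(1-z\cdot\xi)^{-(n-d)/2}$ for some $z\in\R^{n+1}$ with $|z|<1$.
\end{thm}

\begin{thm}\label{thm:positivity}
Let $W\in L^q_+(\Sph^n)$ be normalized. Then the function \eqref{etaW} has the following properties.
\begin{enumerate}[(i)]
\item $\eta_W(a)\ge0$ for every $a>0$.
\item $\eta_W$ is continuous, and it vanishes identically if and only if $W$ has the form \eqref{mobius}.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $V_0=\widetilde W$, and let $V_k$ be the sequence from Theorem~\ref{thm:CL}. Since $P$ commutes with rotations, Lemma~\ref{lem:stereo} shows that $T_{DV}$ and $T_V$ are unitarily equivalent for every $V\in L^q_+(\R^n)$. By Theorem~\ref{thm:rearr},
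\[
\Phi(T_{V_k};a)=\Phi(T_{DV_k};a)\le\Phi(T_{V_{k+1}};a).
\]
Since $W$ is normalized, $V_k\to J^d$ in $L^q(\R^n)$. Hence, by Lemmas~\ref{lem:cont} and~\ref{lem:stereo},
\[
\Phi(K_W;a)=\Phi(T_{V_0};a)\le\lim_{k\to\infty}\Phi(T_{V_k};a)=\Phi(T_{J^d};a)=\Phi(K_1;a).
\]

(ii) By Theorem~\ref{thm:cwikel}, the function $Z(K_W;\cdot)$ is continuous on $(0,\infty)$ and decays exponentially. Therefore $\eta_W\in C^2((0,\infty))$ and
\begin{align}\label{second}
a\,\eta_W''(a)=Z(K_1;a)-Z(K_W;a).
\end{align}
If $W$ has the form \eqref{mobius}, then the corresponding metric is isometric to $g_0$, and so $\eta_W\equiv0$.

Conversely, assume that $\eta_W\equiv0$. We have
\[
\frac{1}{\mu_1(K_W)}=-\lim_{r\to\infty}\frac{\log Z(K_W;r)}{r},
\]
so \eqref{second} implies $\mu_1(K_W)=\mu_1(K_1)=1/\lambda_0$. This number is also the largest eigenvalue of the compact operator $P^{-1/2}WP^{-1/2}$. Hence there exists $u\ne0$ in the form domain of $P$ such that
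\[
\|P^{1/2}u\|_2^2=\lambda_0\int_{\Sph^n}W|u|^2
\le\lambda_0\,|\Sph^n|^{d/n}\,\|u\|_{2n/(n-d)}^2\le\|P^{1/2}u\|_2^2,
\]
where we applied H\"older's inequality and Theorem~\ref{thm:sobolev}. Both inequalities must be equalities. The first shows that $W$ is a multiple of $|u|^{2d/(n-d)}$. The second shows that $u(\xi)$ is a multiple of $(1-z\cdot\xi)^{-(n-d)/2}$. Since $W$ is normalized, it is given by \eqref{mobius}.
\end{proof}

\section{Zeta functions at real exponents}\label{sec:zeta}

In this section we derive the extremal properties of the round metric from Theorem~\ref{thm:positivity}.

We will use the elementary identities
\begin{align}
\label{id1}r^s&=s(s-1)\int_0^\infty(r-a)_+\,a^{s-2}\,da,&&s>1,\\
\label{id2}r^s&=s(1-s)\int_0^\infty\min\{r,a\}\,a^{s-2}\,da,&&0<s<1.
\end{align}

\begin{thm}\label{thm:zeta}
Let $n\ge2$, $0<d\le2$, $d<n$, and let $W\in L^{n/d}_+(\Sph^n)$ be normalized. Then, for every real $s>n/d$,
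\begin{align}\label{mellin}
\zeta_{g_0}(s)-\Tr(K_W^s)=\frac{s(s-1)}{\Gamma(s)}\int_0^\infty a^{s-2}\,\eta_W(a)\,da\ \ge\ 0,
\end{align}
and the difference vanishes if and only if $W$ has the form \eqref{mobius}. In particular, every metric $g$ of volume $|\Sph^n|$ conformal to $g_0$ satisfies
\[
\zeta_g(s)\le\zeta_{g_0}(s),
\]
with equality if and only if $g$ is a M\"obius metric.
\end{thm}

\begin{proof}
The trace $\Tr(K_W^s)$ is finite by Theorem~\ref{thm:cwikel} and Lemma~\ref{lem:stereo}. Since $s>q>1$, it follows from \eqref{ZPhi}, \eqref{id1}, and Tonelli's theorem that
\[
\Gamma(s)\Tr(K_W^s)=\int_0^\infty r^s\,Z(K_W;r)\,\frac{dr}{r}=s(s-1)\int_0^\infty a^{s-2}\,\Phi(K_W;a)\,da.
\]
Subtracting this from the same identity for $W=1$ gives the equality in \eqref{mellin}. The remaining assertions follow from Theorem~\ref{thm:positivity} and \eqref{dictionary}.
\end{proof}

In Euclidean terms, Theorem~\ref{thm:zeta} gives the best constants in the non-endpoint forms of the inequalities of Cwikel \cite{Cwikel} and Lieb \cite{Lieb83b}. The constants are explicit, since
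\[
\zeta_{g_0}(s)=\sum_{l=0}^\infty\frac{(2l+n-1)\,(l+n-2)!}{l!\,(n-1)!}\,\lambda_l^{-s}.
\]

\begin{cor}\label{cor:euclid}
Let $s>n/d$ be real, let $s'=s/(s-1)$, and put
\[
C_s=|\Sph^n|^{-d/n}\,\zeta_{g_0}(s)^{1/s}.
\]
Then the following inequalities hold, and $C_s$ is the best constant in each of them.
\begin{enumerate}[(i)]
\item For every $F\in L^{2n/d}(\R^n)$,
\[
\big\|F\,(-\Delta)^{-d/4}\big\|_{\Scal^{2s}}^2\le C_s\,\|F\|_{2n/d}^2.
\]
\item For every orthonormal system $(e_j)$ in $L^2(\R^n)$ and all $\gamma_j\ge0$,
\[
\Big\|\sum_j\gamma_j\,\big|(-\Delta)^{-d/4}e_j\big|^2\Big\|_{n/(n-d)}\le C_s\Big(\sum_j\gamma_j^{s'}\Big)^{1/s'}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
By homogeneity and Lemma~\ref{lem:stereo}, Theorem~\ref{thm:zeta} says that
\begin{align}\label{schatten}
\|T_V\|_{\Scal^s}\le C_s\,\|V\|_q,\qquad V\in L^q_+(\R^n),
\end{align}
with equality for $V=J^d$. Taking $V=|F|^2$ gives (i).

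Let $\varrho$ be the function under the norm in (ii). For $V\in L^q_+(\R^n)$, H\"older's inequality yields
\begin{align}\label{dual}
\int_{\R^n}V\varrho\,dx=\sum_j\gamma_j\,\langle B_V^*B_Ve_j,e_j\rangle\le\Big(\sum_j\gamma_j^{s'}\Big)^{1/s'}\|T_V\|_{\Scal^s}.
\end{align}
Now (ii) follows from \eqref{schatten} and the duality between $L^q$ and $L^{n/(n-d)}$. Both \eqref{schatten} and \eqref{dual} are equalities when $V=J^d$, the $e_j$ are the eigenvectors of $B_V^*B_V$, and $\gamma_j=\mu_j(T_V)^{s-1}$. Hence the constant cannot be lowered.
\end{proof}

We now turn to the conformal Laplacian, so that $d=2$ and $n\ge3$. For a smooth metric $g$ of volume $|\Sph^n|$ conformal to $g_0$, the heat trace decays exponentially as $r\to\infty$ and satisfies
\begin{align}\label{heat}
Z_g(r)=(4\pi r)^{-n/2}\Big(|\Sph^n|+\frac{(4-n)\,r}{12(n-1)}\int_{\Sph^n}R_g\,dv_g+O(r^2)\Big)
\end{align}
as $r\to0$ (see, e.g., \cite[Chapter 4]{Gilkey}). The leading terms of $Z_{g_0}$ and $Z_g$ cancel. Consequently, the formula
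\begin{align}\label{continuation}
(\zeta_{g_0}-\zeta_g)(s)=\frac1{\Gamma(s)}\int_0^\infty r^{s}\,\big(Z_{g_0}(r)-Z_g(r)\big)\,\frac{dr}{r}
\end{align}
continues the difference of the zeta functions analytically to the half-plane $\operatorname{Re}s>n/2-1$, where the integral converges absolutely.

For $n=3$ this half-plane contains the point $s=1$. To pass that point we use the following consequence of the well-known vanishing of the mass of the sphere.

\begin{lma}\label{lem:mass}
If $n=3$, then $\int_0^\infty\big(Z_{g_0}(r)-Z_g(r)\big)\,dr=0$.
\end{lma}

\begin{proof}
Let $g=e^{2\varphi}g_0$, let $\rho=\rho(\xi,\xi')$ be the distance of $g$, and let $k_r$ be the kernel of $e^{-rP_g}$ with respect to $dv_g$. By the heat kernel expansion \cite[Section 2.5]{BGV} and the exponential decay of $k_r$ as $r\to\infty$, near the diagonal we have
\[
k_r(\xi,\xi')=(4\pi r)^{-3/2}e^{-\rho^2/4r}\,\theta(\xi,\xi')+\varepsilon_r(\xi,\xi').
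\]
Here $\theta=1+O(\rho^2)$, the remainder $\varepsilon_r$ is continuous, and $|\varepsilon_r|\le C\min\{r^{-1/2},r^{-3/2}\}$. We integrate over $r$ and compute the kernel of $P_g^{-1}$ from \eqref{Pg}. This gives
\begin{align}\label{greenfn}
\frac{e^{-(\varphi(\xi)+\varphi(\xi'))/2}}{4\pi|\xi-\xi'|}-\frac{\theta(\xi,\xi')}{4\pi\rho}=\int_0^\infty\varepsilon_r(\xi,\xi')\,dr.
\end{align}

The function $\rho^2-e^{\varphi(\xi)+\varphi(\xi')}|\xi-\xi'|^2$ is smooth near the diagonal and is $O(\rho^3)$. It is symmetric in $\xi$ and $\xi'$, so in local coordinates $\xi=x+y$, $\xi'=x-y$ it is even in $y$. Hence it is $O(\rho^4)$, and the left-hand side of \eqref{greenfn} is $O(\rho)$. Letting $\xi'\to\xi$, we obtain
\[
\int_0^\infty\big(k_r(\xi,\xi)-(4\pi r)^{-3/2}\big)\,dr=0.
\]
Integration over $\xi$ gives $\int_0^\infty\big(Z_g(r)-(4\pi r)^{-3/2}|\Sph^3|\big)\,dr=0$. The same identity holds for $g_0$, and the lemma follows.
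\end{proof}

\begin{thm}\label{thm:cont}
Let $d=2$ and $n\ge3$, and let $g$ be a smooth metric of volume $|\Sph^n|$ conformal to $g_0$. Then, for every real $s>n/2-1$,
\begin{align}\label{mellin2}
(\zeta_{g_0}-\zeta_g)(s)=\frac{s(s-1)}{\Gamma(s)}\int_0^\infty a^{s-2}\,\eta_g(a)\,da.
\end{align}
If $g$ is not a M\"obius metric, then the following inequalities hold.
\begin{enumerate}[(i)]
\item $(\zeta_{g_0}-\zeta_g)(s)>0$ for every $s>\max\{1,n/2-1\}$.
\item If $n=3$, then $(\zeta_{g_0}-\zeta_g)(s)<0$ for $1/2<s<1$.
\end{enumerate}
\end{thm}

\begin{proof}
If $s>\max\{1,n/2-1\}$, we substitute \eqref{id1} into \eqref{continuation}. Since the integral in \eqref{continuation} converges absolutely, Fubini's theorem applies and gives \eqref{mellin2}.

It remains to consider $n=3$ and $1/2<s\le1$. We have $(r-a)_+=r-\min\{r,a\}$, so Lemma~\ref{lem:mass} implies
\begin{align}\label{etamin}
\eta_g(a)=-\int_0^\infty\min\{r,a\}\,\big(Z_{g_0}(r)-Z_g(r)\big)\,\frac{dr}{r}.
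\end{align}
For $1/2<s<1$, we obtain \eqref{mellin2} by substituting \eqref{id2} into \eqref{continuation} and using \eqref{etamin}. By \eqref{heat} and \eqref{etamin}, $\eta_g(a)=O(a^{1/2})$ as $a\to0$. Thus the integral in \eqref{mellin2} is finite at $s=1$, and both sides vanish there by Lemma~\ref{lem:mass}.

If $g$ is not a M\"obius metric, then the integral in \eqref{mellin2} is strictly positive by Theorem~\ref{thm:positivity}. This proves (i) and (ii).
\end{proof}

For $n\ne4$, the half-line $s>n/2-1$ is the largest one on which the sign of $\zeta_{g_0}-\zeta_g$ agrees with that of $s-1$. Indeed, let $g=e^{2\varphi}g_0$ be a metric as in Theorem~\ref{thm:cont} that is not a M\"obius metric. Theorem~\ref{thm:sobolev} applied to $u=e^{(n-2)\varphi/2}$ gives $\int R_g\,dv_g>\int R_{g_0}\,dv_{g_0}$. By \eqref{heat}, the function $\zeta_{g_0}-\zeta_g$ then has a simple pole at $s=n/2-1$ and changes sign there.

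\begin{thebibliography}{99}

\bibitem{Beckner} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. (2) \textbf{138} (1993), 213--242.

\bibitem{BGV} N. Berline, E. Getzler, M. Vergne, \emph{Heat Kernels and Dirac Operators}, Springer, Berlin, 1992.

\bibitem{BCY} T. Branson, S.-Y. A. Chang, P. Yang, \emph{Estimates and extremals for zeta function determinants on four-manifolds}, Comm. Math. Phys. \textbf{149} (1992), 241--262.

\bibitem{BS} F. Brock, A. Yu. Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1759--1796.

\bibitem{BH} A. Burchard, H. Hajaiej, \emph{Rearrangement inequalities for functionals with monotone integrands}, J. Funct. Anal. \textbf{233} (2006), 561--582.

\bibitem{BuSch} A. Burchard, M. Schmuckenschl\"ager, \emph{Comparison theorems for exit times}, Geom. Funct. Anal. \textbf{11} (2001), 651--692.

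\bibitem{CL} E. A. Carlen, M. Loss, \emph{Extremals of functionals with competing symmetries}, J. Funct. Anal. \textbf{88} (1990), 437--456.

\bibitem{CU} L. Chaumont, G. Uribe Bravo, \emph{Markovian bridges: weak continuity and pathwise constructions}, Ann. Probab. \textbf{39} (2011), 609--647.

\bibitem{Cwikel} M. Cwikel, \emph{Weak type estimates for singular values and the number of bound states of Schr\"odinger operators}, Ann. of Math. (2) \textbf{106} (1977), 93--100.

\bibitem{Daubechies} I. Daubechies, \emph{An uncertainty principle for fermions with generalized kinetic energy}, Comm. Math. Phys. \textbf{90} (1983), 511--520.

\bibitem{Draghici} C. Draghici, \emph{A general rearrangement inequality}, Proc. Amer. Math. Soc. \textbf{133} (2005), 735--743.

\bibitem{FK} C. M. Fortuin, P. W. Kasteleyn, \emph{On the random-cluster model. I}, Physica \textbf{57} (1972), 536--564.

\bibitem{Gilkey} P. B. Gilkey, \emph{Invariance Theory, the Heat Equation, and the Atiyah--Singer Index Theorem}, 2nd ed., CRC Press, Boca Raton, 1995.

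\bibitem{Hersch} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A \textbf{270} (1970), 1645--1648.

\bibitem{Lieb80} E. H. Lieb, \emph{The number of bound states of one-body Schr\"odinger operators and the Weyl problem}, Proc. Sympos. Pure Math. \textbf{36} (1980), 241--252.

\bibitem{Lieb83} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. (2) \textbf{118} (1983), 349--374.

\bibitem{Lieb83b} E. H. Lieb, \emph{An $L^p$ bound for the Riesz and Bessel potentials of orthonormal functions}, J. Funct. Anal. \textbf{51} (1983), 159--165.

\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, Providence, 2001.

\bibitem{Luttinger} J. M. Luttinger, \emph{Generalized isoperimetric inequalities}, J. Math. Phys. \textbf{14} (1973), 586--593.

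\bibitem{Mo96} C. Morpurgo, \emph{The logarithmic Hardy--Littlewood--Sobolev inequality and extremals of zeta functions on $S^n$}, Geom. Funct. Anal. \textbf{6} (1996), 146--171.

\bibitem{Mo99} C. Morpurgo, \emph{Sharp trace inequalities for intertwining operators on $S^n$ and $\R^n$}, Internat. Math. Res. Notices (1999), no. 20, 1101--1117.

\bibitem{Mo02} C. Morpurgo, \emph{Sharp inequalities for functional integrals and traces of conformally invariant operators}, Duke Math. J. \textbf{114} (2002), 477--553.

\bibitem{Onofri} E. Onofri, \emph{On the positivity of the effective action in a theory of random surfaces}, Comm. Math. Phys. \textbf{86} (1982), 321--326.

\bibitem{VS} J. Van Schaftingen, \emph{Universal approximation of symmetrizations by polarizations}, Proc. Amer. Math. Soc. \textbf{134} (2006), 177--186.

\end{thebibliography}

\end{document}
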